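\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Haus}[1]{\mathcal{H}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Higher-Order Phase Transitions with Line Tension:\\ a Short Proof and the Exact Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The walls of a container can give a two-phase fluid an energy concentrated on a contact line. For the second-order model
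$$
\F_\eps(u)=\eps^3\int_\Omega|D^2u|^2+\frac1\eps\int_\Omega W(u)+\lambda_\eps\int_{\partial\Omega}V(Tu),
\qquad \eps\lambda_\eps^{2/3}\to L\in(0,\infty),
$$
Galv\~ao-Sousa proved compactness, together with lower and upper bounds whose line-tension constants differ. We give a short, self-contained proof of these results. The interior and the boundary are handled by the same two one-dimensional estimates. The recovery sequence is given by one formula, and its energy is estimated by averaging over two parameters. The argument needs no nondegeneracy of the wells and gives the same constant in both bounds, so it also identifies the $\Gamma$-limit.

\medskip\noindent\textbf{Keywords.} $\Gamma$-convergence, phase transitions, line tension, trace inequalities.

\noindent\textbf{AMS subject classification.} 49J45, 49Q20, 46E35.
\end{abstract}

\section{Introduction}

We study the limit as $\eps\to0^+$ of the energies
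\begin{equation}\label{eq:F}
\F_\eps(u):=\eps^3\int_\Omega|D^2u|^2\,dx+\frac1\eps\int_\Omega W(u)\,dx+\lambda_\eps\int_{\partial\Omega}V(Tu)\,d\Haus{N-1},\qquad u\in H^2(\Omega),
\end{equation}
introduced by Galv\~ao-Sousa \cite{GS}. Here $T$ is the trace operator, $W$ and $V$ are double-well potentials, and matrices carry the Frobenius norm. First-order models with a boundary potential are due to Modica \cite{Modica} and to Alberti, Bouchitt\'e and Seppecher \cite{ABS}. The second-order model without it is due to Fonseca and Mantegazza \cite{FM}.

The problem has two length scales. The first two terms balance on layers of width $\eps$. The first and third balance on tubes of radius $\rho\ll\eps$ around an interface in $\partial\Omega$, at a cost of order $L_\eps$, where
\begin{equation}\label{eq:scales}
\rho:=\eps\lambda_\eps^{-1/3},\qquad L_\eps:=\eps\lambda_\eps^{2/3}=\eps^3\rho^{-2}=\lambda_\eps\rho .
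\end{equation}
In the critical regime $L_\eps$ has a finite positive limit.

\begin{thm}[Compactness]\label{thm:compactness}
Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and of class $C^2$, and let $L_\eps\to L\in(0,\infty)$. Suppose that $W,V:\R\to[0,\infty)$ are continuous and satisfy
\begin{align*}
(H_1)\quad& W^{-1}(0)=\{a,b\}\text{ and }V^{-1}(0)=\{\alpha,\beta\},\text{ with }a<b\text{ and }\alpha<\beta;\\
(H_2)\quad& \min\{W(z),V(z)\}\ge C|z|^2-1/C\text{ for all }z\in\R\text{ and some }C>0 .
\end{align*}
If $\eps_n\to0^+$ and $\sup_n\F_{\eps_n}(u_n)<\infty$, then along a subsequence $u_n\to u$ in $L^2(\Omega)$ and $Tu_n\to v$ in $L^2(\partial\Omega)$, with $u\in BV(\Omega;\{a,b\})$ and $v\in BV(\partial\Omega;\{\alpha,\beta\})$.
\end{thm}

For such $u$ and $v$, write $E_a:=\{u=a\}$ and $F_\alpha:=\{v=\alpha\}$. The limit involves the following constants.
\begin{enumerate}
\item The interior surface tension is
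$$
m:=\inf\Bigl\{\int_\R |f''|^2+W(f)\,dt:\ f\in H^2_{\rm loc}(\R),\ f(-t)=a,\ f(t)=b\text{ for large }t\Bigr\}.
$$
\item The wall tension is
$$
\sigma(z,\xi):=\inf\Bigl\{\int_0^\infty |f''|^2+W(f)\,dt:\ f\in H^2_{\rm loc}(0,\infty),\ f(0)=\xi,\ f(t)=z\text{ for large }t\Bigr\}.
$$
\item Put $|h|^2_{H^{1/2}(I)}:=\int_I\int_I|h(x)-h(y)|^2|x-y|^{-2}\,dx\,dy$. The line tension is
$$
c:=\inf\Bigl\{\zeta\,|f'|^2_{H^{1/2}(\R)}+\int_\R V(f)\,dt\Bigr\},\qquad \zeta:=\frac3{4\pi}.
$$
The infimum is over all $R>0$ and $f\in H^{3/2}_{\rm loc}(\R)$ such that $f'\in H^{1/2}(\R)$ and $f(-t)=\alpha$, $f(t)=\beta$ for $t\ge R$.
\item The line-tension constants of \cite{GS} are the following infima over the same class:
$$
\ul c:=\inf\Bigl\{\frac18|f'|^2_{H^{1/2}(-R,R)}+\int_\R V(f)\,dt\Bigr\},\qquad
\ol c:=\inf\Bigl\{\frac7{16}|f'|^2_{H^{1/2}(\R)}+\int_\R V(f)\,dt\Bigr\}.
$$
\end{enumerate}
Set
$$
\F_0(u,v):=m\Per_\Omega(E_a)+\sum_{z=a,b}\ \sum_{\xi=\alpha,\beta}\sigma(z,\xi)\,\Haus{N-1}\bigl(\{Tu=z\}\cap\{v=\xi\}\bigr)+cL\Per_{\partial\Omega}(F_\alpha).
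$$

\begin{thm}[Critical case]\label{thm:critical}
Let $\Omega$, $W$, $V$ and $\lambda_\eps$ be as in Theorem \ref{thm:compactness}. Then $\ul c\le c\le\ol c$, and the following hold for all $u\in BV(\Omega;\{a,b\})$ and $v\in BV(\partial\Omega;\{\alpha,\beta\})$.
\begin{enumerate}
\item[(i)] \textbf{(Lower bound)} If $u_\eps\in H^2(\Omega)$ and $(u_\eps,Tu_\eps)\to(u,v)$ in $L^2(\Omega)\times L^2(\partial\Omega)$, then
$$\liminf_{\eps\to0^+}\F_\eps(u_\eps)\ge\F_0(u,v).$$
\item[(ii)] \textbf{(Upper bound)} There are $u_\eps\in H^2(\Omega)$ with $(u_\eps,Tu_\eps)\to(u,v)$ in $L^2(\Omega)\times L^2(\partial\Omega)$ and
$$\limsup_{\eps\to0^+}\F_\eps(u_\eps)\le\F_0(u,v).$$
\end{enumerate}
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{GS}. There, (i) has $\ul c$ in place of $c$, (ii) has $\ol c$, and $V$ is also assumed to grow at least quadratically near its wells. Since the two bounds now agree, $\F_\eps$ $\Gamma$-converges to $\F_0$. A limit of this form, with $\zeta$ the lifting constant of the half-plane, was conjectured in \cite[Section 1]{GS}; see Lemma \ref{lem:lifting} and Remark \ref{rem:limits}.

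We keep the general plan of \cite{ABS,GS} for the lower bound: flatten the boundary, slice, and add three mutually singular measures. The proof is shorter for four reasons.
\begin{itemize}
\item Compactness follows from an estimate on translations. This replaces Young measures and the criterion for compactness by slicing.
\item One cut-off argument gives the lower bounds with $m$, $\sigma$ and $c$. This replaces the polynomial extensions and their nonlocal error estimates.
\item The lifting inequality is needed only on the whole half-plane, where it follows by completing a square.
\item The recovery sequence \eqref{eq:recovery} is a single composition of the profiles. Its interfaces are level sets of fixed functions, and we average the energy over the levels. Thus the interfaces need not be regular or transversal, and no local constructions have to be glued together.
\end{itemize}

Several ingredients have precedents. A fixed energy cost for each transition underlies the compactness proofs in \cite{FM,GS,Solci}, and crossings of the middle level are counted in \cite[Section 3]{BP}. Modifying a function near well-chosen points is the method of \cite{FM,GS}, and cut-offs are used for this purpose in the nonlocal setting in \cite{DFL,Solci}. In particular, Solci \cite{Solci} found the one-dimensional $\Gamma$-limit for fractional perturbations of every order above $1/2$, for potentials that are quadratic at the wells. Braides and Picerni \cite{BP} treat such perturbations in higher dimension. Lam \cite{Lam} gave an elementary treatment of the one-dimensional second-order problem with boundary data, for the quartic potential.

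Lemma \ref{lem:lifting} is a second-order version of the trace inequality used in \cite{ABS}. For sharp trace inequalities based on biharmonic extension, see \cite{AC,Case}. Averaging over levels comes from the coarea proof of the smooth approximation of sets \cite[Theorem 3.42]{AFP}, and a related averaging is used for Ginzburg--Landau energies in \cite{ABO}. The proofs below rely only on textbook facts about Sobolev and $BV$ functions.

Section \ref{sec:pre} collects these facts and proves the lifting inequality. Section \ref{sec:const} compares the constants, and Section \ref{sec:1D} contains the two one-dimensional estimates. The theorems are proved in Section \ref{sec:ND}.

\section{Preliminaries}\label{sec:pre}

\subsection{Slicing}\label{ssec:slicing}

Let $U\subset\R^k$ be open and let $e$ be a unit vector. For $y\in e^\perp$ put $U^y:=\{t:y+te\in U\}$ and $f^y(t):=f(y+te)$. If $k=1$, integration over $e^\perp$ means evaluation at $0$. We write $S(f)$ for the jump set of $f$, and we use the following facts (see \cite[Sections 2.4 and 3.11]{AFP} and \cite[Chapters 4 and 5]{EG}).
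\begin{enumerate}
\item[(a)] The restrictions of an $H^2$ function to almost all lines or planes of a parallel family are in $H^2$, and restriction commutes with derivatives and traces. If $f_n\to f$ in $L^2(U)$, then along a subsequence $f_n^y\to f^y$ in $L^2(U^y)$ for a.e.\ $y$.
\item[(b)] If $\chi\in BV(U;\{0,1\})$, then a.e.\ slice is in $BV$ and $|e\cdot D\chi|(U)=\int_{e^\perp}\#S(\chi^y)\,dy$. The trace of a $BV$ function on the base of a cylinder is its limit along a.e.\ vertical line.
\item[(c)] Let $\nu$ be a finite vector measure and $\mu$ a finite positive measure on $U$. If $|\nu(B)|\le\mu(\ol B)$ for all open balls $B\Subset U$, then $|\nu|\le\mu$. This follows by differentiating both measures with respect to $|\nu|$.
\end{enumerate}

\subsection{Fractional order Sobolev spaces}

For an interval $I$ set
$$
[f]_{2,I}^2:=\int_I|f''|^2\,dt,\qquad [f]_{3/2,I}^2:=\zeta\,|f'|^2_{H^{1/2}(I)} .
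$$
For $r\in\{2,\frac32\}$, the space $H^r(I)$ consists of the $f\in H^1(I)$ with $[f]_{r,I}<\infty$. The quantity $[f]^2_{r,I}$ is superadditive in $I$, and $[f(\delta\,\cdot)]^2_{r,I/\delta}=\delta^{2r-1}[f]^2_{r,I}$.

\begin{lem}\label{lem:interp}
There is an absolute constant $C$ such that, for $I$ bounded, $f\in H^r(I)$ and $0<\ell\le|I|$,
$$
\|f'\|^2_{L^2(I)}\le C\bigl(\ell^{-2}\|f\|^2_{L^2(I)}+\ell^{2r-2}[f]^2_{r,I}\bigr).
$$
\end{lem}

\begin{proof}
By dividing $I$ into intervals of length between $\ell$ and $2\ell$ and rescaling, we reduce to $I=(0,1)$ and $\ell=1$. Let $p$ be the mean of $f'$. Then $\|f'-p\|_{L^2}\le C[f]_{r,I}$, by Poincar\'e's inequality if $r=2$ and by Jensen's if $r=\frac32$. Hence $f$ is uniformly within $C[f]_{r,I}$ of $f(0)+pt$, whose $L^2$ norm is at least $|p|/\sqrt{12}$. Thus $|p|\le C(\|f\|_{L^2}+[f]_{r,I})$, and the claim follows.
\end{proof}

We also need the classical inequality \cite[Theorem 5.2]{AF}
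\begin{equation}\label{eq:GN}
\|u\|^2_{H^1(\Omega)}\le C\|u\|_{L^2(\Omega)}\bigl(\|u\|_{L^2(\Omega)}+\|D^2u\|_{L^2(\Omega)}\bigr),\qquad u\in H^2(\Omega).
\end{equation}

\subsection{Lifting inequalities}

\begin{lem}\label{lem:lifting}
Let $\R^2_+:=\{(s,t):t>0\}$.
\begin{enumerate}
\item[(i)] Every $w\in H^2(\R^2_+)$ satisfies $\int_{\R^2_+}|D^2w|^2\ge[Tw]^2_{3/2,\R}$.
\item[(ii)] If $g'\in C_c^\infty(\R)$, there is a bounded $w\in C^2(\ol{\R^2_+})$ such that
$$
w(\cdot,0)=g,\qquad \int_{\R^2_+}|D^2w|^2=[g]^2_{3/2,\R},\qquad |\nabla w(s,t)|\le\frac{C(g)}{1+t}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
A hat denotes the unitary Fourier transform in $s$. Since $\int_\R|e^{i\omega x}-1|^2x^{-2}\,dx=2\pi|\omega|$, Plancherel's theorem gives
$$
[g]^2_{3/2,\R}=\frac32\int_\R|\omega|\,|\widehat{g'}(\omega)|^2\,d\omega .
$$
For real $k\in H^2(0,\infty)$, integration by parts shows that
\begin{equation}\label{eq:square}
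\int_0^\infty\bigl(|k''|^2+2|k'|^2+k^2\bigr)dt=\int_0^\infty(k''+2k'+k)^2\,dt+2\Bigl(k'(0)+\frac{k(0)}2\Bigr)^2+\frac32k(0)^2 .
\end{equation}
Apply this to the real and imaginary parts of $t\mapsto\hat w(\omega,t/|\omega|)$. We obtain
$$
\int_{\R^2_+}|D^2w|^2=\int_\R\int_0^\infty\bigl(|\hat w_{tt}|^2+2\omega^2|\hat w_t|^2+\omega^4|\hat w|^2\bigr)dt\,d\omega\ge\frac32\int_\R|\omega|^3|\hat w(\omega,0)|^2\,d\omega,
$$
which is (i).

The first two terms on the right of \eqref{eq:square} vanish for $\kappa(t):=(1+t/2)e^{-t}$. Moreover $\kappa(|\omega|)=\int_\R K(x)e^{-i\omega x}dx$ for the integrable kernel $K(x):=\frac{3+x^2}{2\pi(1+x^2)^2}$. Define
$$
w(s,t):=\int_\R K(x)\,g(s-tx)\,dx .
$$
This function is bounded and continuous, $w(\cdot,0)=g$, and
$$
\widehat{\nabla w}(\omega,t)=\bigl(\kappa(t|\omega|),\,-i\sgn(\omega)\,\kappa'(t|\omega|)\bigr)\,\widehat{g'}(\omega).
$$
Since $\widehat{g'}$ is a Schwartz function, Fourier inversion shows that $\nabla w$ is smooth up to $t=0$ and that $|\nabla w|\le C\min\{1,1/t\}$. The energy identity follows from Plancherel's theorem and \eqref{eq:square} with $k=\kappa$.
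\end{proof}

\subsection{Functions of bounded variation on the boundary}\label{ssec:charts}

Let $\eta\in(0,1)$. After a rigid motion, each point of $\partial\Omega$ has a neighborhood $\Psi(Z)$, where $Z=B_0\times(-h_0,h_0)$, $B_0\subset\R^{N-1}$ is a ball, and
$$
\Psi(y',y_N)=(y',y_N+j(y')),\qquad j\in C^2(\ol B_0),\quad|\nabla j|\le\eta,
$$
in which $\Omega$ corresponds to $\{y_N>0\}$ and $\partial\Omega$ to $\{y_N=0\}$. We call $\Psi$ an \emph{$\eta$-chart} and put $\Psi_0:=\Psi(\cdot,0)$. The map $\Psi$ preserves volume and is $(1+\eta)$-Lipschitz, and $\Psi_0^{-1}$ is $1$-Lipschitz. A function belongs to $BV(\partial\Omega)$ if it is $BV$ in the charts of a finite cover. For $v\in BV(\partial\Omega;\{\alpha,\beta\})$ we have $\Per_{\partial\Omega}(F_\alpha)=\Haus{N-2}(S(v))$.

We use the usual strict approximation by smooth functions.
\begin{enumerate}
\item[(d)] If $E\subset\Omega$ has finite perimeter, there are $\varphi_n\in C^\infty(\ol\Omega)$ with $\varphi_n\to\one_E$ in $L^1(\Omega)$ and $\int_\Omega|\nabla\varphi_n|\to\Per_\Omega(E)$. Their traces then converge to $T\one_E$ in $L^1(\partial\Omega)$. See \cite[Theorem 3.9, Remark 3.22 and Theorem 3.88]{AFP}.
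\item[(e)] If $F\subset\partial\Omega$ has finite perimeter, there are $\psi_n\in C^\infty(\R^N)$ with $\psi_n\to\one_F$ in $L^1(\partial\Omega)$ and $\limsup_n\int_{\partial\Omega}|\nabla_{\partial\Omega}\psi_n|\le\Per_{\partial\Omega}(F)$.
\end{enumerate}
For (e), take a smooth partition of unity $\{\vartheta_i\}$ on $\partial\Omega$ subordinate to $\eta$-charts. Let $\chi_i$ be a mollification of $\one_F$ in the $i$-th chart, viewed as a function of $y'$, and put $\psi=\sum\vartheta_i\chi_i$. Then
$$
\nabla_{\partial\Omega}\psi=\sum\vartheta_i\nabla_{\partial\Omega}\chi_i+\sum(\chi_i-\one_F)\nabla_{\partial\Omega}\vartheta_i .
$$
As the mollification radius tends to $0$, this has $L^1$ norm at most $(1+\eta)\Per_{\partial\Omega}(F)+o(1)$. Now let $\eta\to0$.

Finally, $\dist(\cdot,\partial\Omega)$ is $C^2$ in $\ol\Omega$ near $\partial\Omega$ \cite[Lemma 14.16]{GT}. We fix $d\in C^2(\ol\Omega)$ that is positive in $\Omega$ and agrees with this distance near $\partial\Omega$.

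\section{Characterization of constants}\label{sec:const}

\begin{lem}\label{lem:const}
We have $\ul c\le c\le\ol c$. The constants $m$, $c$ and $\sigma(z,\xi)$, $z\in\{a,b\}$, are finite, and they are unchanged if only smooth profiles are allowed.
\end{lem}

\begin{proof}
The inequalities hold because $\frac18<\frac3{4\pi}<\frac7{16}$. Every smooth admissible profile has finite energy. Conversely, mollifications of a profile of finite energy converge to it uniformly and in the relevant seminorm, and they agree with it outside a fixed bounded interval. Hence their energies converge. For $\sigma$, we first extend the profile to $t<0$ by its tangent line. After mollifying, we restore the value at $0$ by adding a multiple of a fixed cut-off function; this multiple tends to $0$.
\end{proof}

\section{Two auxiliary one-dimensional problems}\label{sec:1D}

We treat both problems at once. Let
$$
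(r,P,z_0,z_1,\gamma)=(2,W,a,b,m)\qquad\text{or}\qquad(r,P,z_0,z_1,\gamma)=(\tfrac32,V,\alpha,\beta,c),
$$
and put $\bar z:=(z_0+z_1)/2$. For an interval $I$ define
$$
E_\delta(f;I):=\delta^{2r-1}[f]^2_{r,I}+\frac1\delta\int_IP(f)\,dt,\qquad\text{so that}\qquad E_\delta(f;I)=E_1\bigl(f(\delta\,\cdot);I/\delta\bigr).
$$
On an open subset of $\R$ we sum over the components. We write $E^W_\delta$ or $E^V_\delta$ when the case matters.

\subsection{An estimate on translations}

\begin{lem}\label{lem:transl}
Let $f\in H^r(I)$, $\chi:=\one_{\{f<\bar z\}}$ and $h,\delta>0$. Then, with $C$ depending only on $P$,
$$
\int_{\{x\,:\,[x,\,x+h+\delta]\subset I\}}|\chi(x+h)-\chi(x)|\,dx\le C(h+\delta)\,E_\delta(f;I).
$$
\end{lem}

\begin{proof}
We claim that $E_\delta(f;J)\ge1/C$ whenever $f$ takes the value $\bar z$ on a closed interval $J$ of length $\delta$. We may assume that $\delta=1$ and $E_1(f;J)\le1$. By $(H_2)$ and Lemma \ref{lem:interp}, $\|f\|_{H^1(J)}\le C$, so $|f(x)-f(y)|\le C|x-y|^{1/2}$ on $J$. Hence $|f-\bar z|\le(z_1-z_0)/4$ on a subinterval of length $1/C$. There $P(f)\ge1/C$, and the claim follows.

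If $\chi(x+h)\ne\chi(x)$, then $f$ takes the value $\bar z$ in $[x,x+h]$. Therefore
$$|\chi(x+h)-\chi(x)|\le CE_\delta\bigl(f;(x,x+h+\delta)\bigr).$$
Now integrate in $x$. A given point, or pair of points, lies in $(x,x+h+\delta)$ only for a set of $x$ of measure at most $h+\delta$.
\end{proof}

The claim also shows that $m>0$ and $c>0$.

\subsection{Lower bound}

\begin{prop}\label{prop:1D}
Let $I$ be a bounded interval, $\delta_n\to0^+$ and $f_n\in H^r(I)$. Suppose that $f_n\to f$ in $L^2(I)$, with $f\in BV(I;\{z_0,z_1\})$.
\begin{enumerate}
\item[(i)] We have $\liminf_nE_{\delta_n}(f_n;I)\ge\gamma\,\#S(f)$.
\item[(ii)] If $r=2$, $I=(0,h)$ and $f_n(0)\to\xi$, then $\liminf_nE^W_{\delta_n}(f_n;I)\ge\sigma(f(0^+),\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), by superadditivity, translation and reflection, we may assume that $I=(-h,h)$, with $f=z_0$ on $(-h,0)$ and $f=z_1$ on $(0,h)$. Passing to a subsequence, we may assume that the energies have a finite limit. We mostly omit the index $n$.

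\paragraph{Step 1.} Choice of two points.

Lemma \ref{lem:interp} with $\ell=\delta^{3/4}$ gives, for both values of $r$,
$$
\delta^2\|f_n'\|^2_{L^2(I)}\le C\bigl((\delta/\ell)^2+\delta(\ell/\delta)^{2r-2}\bigr)\le C\delta^{1/2}.
$$
Put $g:=f_n(\delta\,\cdot)$ on $J:=(-h/\delta,h/\delta)$. Let $\bar g$ equal $z_0$ on $(-\infty,0)$ and $z_1$ on $(0,\infty)$, and set
$$
Q(x):=|g(x)-\bar g(x)|^2+\int_J\frac{|g'(y)|^2}{1+|x-y|}\,dy .
$$
By Fubini's theorem, the mean of $Q$ over $J$ is at most
$$C\|f_n-f\|^2_{L^2(I)}+C\delta^2\|f_n'\|_{L^2(I)}^2\log(1+2h/\delta),$$
which tends to $0$. So there are points $x^-<-1$ and $x^+>2$ in $J$ with $Q(x^\pm)\to0$.

\paragraph{Step 2.} The cut-off.

Choose a smooth $\theta:\R\to[0,1]$ that vanishes outside $(x^-,x^+)$, equals $1$ on $[x^-+1,x^+-1]$, and satisfies $|\theta'|+|\theta''|\le C$. Define $\tilde g:=\theta g+(1-\theta)\bar g$ on $\R$. Since $Q(x^\pm)\to0$, the $H^1$ norm of $g-\bar g$ on the two unit intervals where $\theta$ varies tends to $0$, and so does its supremum norm there. Hence
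$$
\int_\R P(\tilde g)\le\int_JP(g)+o(1),\qquad \tilde g'-\theta g'=\theta'(g-\bar g)\to0\quad\text{in }H^1(\R).
$$
We claim that
\begin{equation}\label{eq:cut}
[\tilde g]_{r,\R}\le[g]_{r,J}+o(1).
\end{equation}
For $r=2$ this follows from $(\theta g')'=\theta g''+\theta'g'$. For $r=\frac32$, let $k$ be $g'$ extended by zero outside $J$. For all $x,y\in\R$,
$$
|\theta(x)k(x)-\theta(y)k(y)|\le\one_{J\times J}(x,y)\,|k(x)-k(y)|+|\theta(x)-\theta(y)|\bigl(|k(x)|+|k(y)|\bigr).
$$
The difference $|\theta(x)-\theta(y)|$ is at most $C\min\{1,|x-y|\}$, and it vanishes if $|x-y|<\min_\pm|y-x^\pm|-1$. Therefore
$$
\int_\R\frac{|\theta(x)-\theta(y)|^2}{|x-y|^2}\,dx\le\frac C{1+\min_\pm|y-x^\pm|}.
$$
Minkowski's inequality now gives
$$|\theta k|_{H^{1/2}(\R)}\le|g'|_{H^{1/2}(J)}+C\bigl(Q(x^-)+Q(x^+)\bigr)^{1/2}.$$
Since $H^1(\R)$ embeds in $H^{1/2}(\R)$, this proves \eqref{eq:cut}. Thus $\tilde g$ is admissible for $\gamma$, and
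$$\gamma\le E_1(\tilde g;\R)\le E_{\delta_n}(f_n;I)+o(1).$$

\paragraph{Step 3.} Proof of (ii).

Decrease $h$ so that $f$ is a constant $z$, and again assume that the energies have a finite limit. Repeat Steps 1 and 2 on $J=(0,h/\delta)$ with $\bar g\equiv z$, cutting only at $x^+$. We obtain $\tilde g$ equal to $g$ on $[0,1]$ and to $z$ on $[x^+,\infty)$, with $E^W_1(\tilde g;(0,\infty))\le E^W_{\delta_n}(f_n;I)+o(1)$.

Fix $\theta_0\in C_c^\infty(-1,1)$ with $\theta_0(0)=1$. Then $\tilde g+(\xi-f_n(0))\theta_0$ is admissible for $\sigma(z,\xi)$. By $(H_2)$ and Lemma \ref{lem:interp}, the functions $g$ are uniformly bounded on $[0,1]$. As $W$ is uniformly continuous on bounded sets, the added term changes the energy by $o(1)$.
\end{proof}

\begin{rem}\label{rem:limits}
Suppose that $f\in H^{3/2}_{\rm loc}(\R)$ merely tends to $\alpha$ at $-\infty$ and to $\beta$ at $+\infty$. Applying (i) to $f(\cdot/\delta_n)$ on $(-1,1)$ gives $E_1^V(f;\R)\ge c$. So $c$ is also the infimum over this larger class, which is the class used in the conjecture of \cite{GS}.
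\end{rem}

\section{The $N$-dimensional case}\label{sec:ND}

\subsection{Compactness}\label{ssec:compact}

The next statement will be used both in $\Omega$ and in boundary charts.

\begin{prop}\label{prop:slice}
Let $U\subset\R^k$ be bounded and open, $f_n\in L^2(U)$ and $\delta_n\to0^+$. Suppose that for every unit vector $e$ almost all slices of $f_n$ are in $H^r$, and
$$
\limsup_n\int_{e^\perp}E_{\delta_n}(f_n^y;U^y)\,dy\le M<\infty .
$$
Then a subsequence converges in $L^2(U)$ to some $f\in BV(U;\{z_0,z_1\})$. Moreover, for $\chi:=\one_{\{f=z_0\}}$, the vector $D\chi(U)$ satisfies $\gamma\,|D\chi(U)|\le M$.
\end{prop}

\begin{proof}
Put $\chi_n:=\one_{\{f_n<\bar z\}}$. Let $U'\Subset U$ and let $e$ be a coordinate direction. For small $h>0$ and large $n$, Lemma \ref{lem:transl} and Fubini's theorem give
$$
\int_{U'}|\chi_n(x+he)-\chi_n(x)|\,dx\le C(M+1)(h+\delta_n),
$$
with $C$ independent of $U'$. Since $\delta_n\to0$ and $0\le\chi_n\le1$, the Kolmogorov--Riesz theorem gives a subsequence with $\chi_n\to\chi$ in $L^1(U)$. Passing to the limit in the estimate shows that $\chi\in BV(U;\{0,1\})$.

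The function $z_0\chi_n+z_1(1-\chi_n)$ selects a well nearest to $f_n$. By $(H_1)$ and $(H_2)$, for every $\eta>0$ there is $C_\eta$ such that $\dist(z,\{z_0,z_1\})^2\le\eta+C_\eta P(z)$ on $\R$. Since $\int_UP(f_n)\to0$, it follows that $f_n\to f:=z_0\chi+z_1(1-\chi)$ in $L^2(U)$.

Finally, choose $e$ with $e\cdot D\chi(U)=|D\chi(U)|$. By (a), (b), Proposition \ref{prop:1D}(i) and Fatou's lemma,
$\gamma\,|D\chi(U)|\le\gamma\int_{e^\perp}\#S(\chi^y)\,dy\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Let $\mu_n$ be the measure on $\ol\Omega$ whose value on a Borel set is obtained by restricting the three integrals in $\F_{\eps_n}(u_n)$ to that set. Along a subsequence, $\mu_n$ converges weakly$^*$ to a finite measure $\mu$ on $\ol\Omega$. By (a), for every open $U\subset\Omega$ and every direction $e$,
\begin{equation}\label{eq:sliceW}
\limsup_n\int_{e^\perp}E^W_{\eps_n}(u_n^y;U^y)\,dy\le\mu(\ol U).
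\end{equation}

Next, fix an $\eta$-chart. Put $v_n:=Tu_n\circ\Psi_0$, and let $\tilde\mu:=\mu(\Psi_0(\cdot))$, a measure on $B_0$. We claim that for every ball $B\Subset B_0$ and every direction $e$ in $\R^{N-1}$,
\begin{equation}\label{eq:sliceV}
L\limsup_n\int_{e^\perp}E^V_{\rho_n}(v_n^y;B^y)\,dy\le(1+\eta)^4\tilde\mu(\ol B).
\end{equation}
Take $\vartheta\in C_c^\infty(\Psi(Z);[0,1])$ equal to $1$ on $\Psi_0(\ol B)$. The function $w_n:=(\vartheta u_n)\circ\Psi$, extended by zero, belongs to $H^2(\R^N_+)$, and
$$
|D^2w_n|\le\Bigl((1+\eta)^2\vartheta|D^2u_n|+C\bigl(|\nabla u_n|+|u_n|\bigr)\Bigr)\circ\Psi .
$$
The energy bound gives $\|u_n\|_{L^2}\le C$ and $\|D^2u_n\|_{L^2}\le C\eps_n^{-3/2}$. Hence $\eps_n^3\|u_n\|^2_{H^1}\to0$ by \eqref{eq:GN}. Apply Lemma \ref{lem:lifting}(i) to $w_n$ on the half-planes parallel to $e$ and $e_N$. With \eqref{eq:scales}, this gives
$$
L_{\eps_n}\int_{e^\perp}E^V_{\rho_n}(v_n^y;B^y)\,dy\le\eps_n^3\int_{\R^N_+}|D^2w_n|^2+\lambda_{\eps_n}\int_BV(v_n)\le(1+\eta)^4\int\vartheta^2\,d\mu_n+o(1).
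$$
Let $n\to\infty$, and then let $\vartheta$ decrease to the indicator of $\Psi_0(\ol B)$. This proves \eqref{eq:sliceV}.

The theorem follows from Proposition \ref{prop:slice}, applied to \eqref{eq:sliceW} with $U=\Omega$, and to \eqref{eq:sliceV} for finitely many sets $\Psi_0(B)$ that cover $\partial\Omega$.
\end{proof}

\subsection{Lower bound in $\R^N$}

\begin{proof}[Proof of Theorem \ref{thm:critical}(i)]
We may assume that the lower limit is finite and is attained along $u_n:=u_{\eps_n}$. We keep the notation of Section \ref{ssec:compact}, so this limit equals $\mu(\ol\Omega)$. The measures
$$
\mu^1:=m\,|D\one_{E_a}|\llcorner\Omega,\qquad\mu^2:=\sigma(Tu,v)\,\Haus{N-1}\llcorner\partial\Omega,\qquad\mu^3:=cL\,\Haus{N-2}\llcorner S(v)
$$
are mutually singular, and their masses add up to $\F_0(u,v)$. It is therefore enough to prove that $\mu\ge\mu^i$ for each $i$.

By \eqref{eq:sliceW} and Proposition \ref{prop:slice}, $m|D\one_{E_a}(B)|\le\mu(\ol B)$ for all balls $B\Subset\Omega$. Hence $\mu^1\le\mu$ by (c).

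In an $\eta$-chart, the same argument with \eqref{eq:sliceV} gives $cL\,|D(\one_{F_\alpha}\circ\Psi_0)|\le(1+\eta)^4\tilde\mu$. Since $\Psi_0$ is $(1+\eta)$-Lipschitz, $\mu^3\le(1+\eta)^{N+2}\mu$ on $\Psi_0(B_0)$.

For $\mu^2$, note that $t\mapsto\Psi(y',t)$ is a straight line with unit speed. So for a ball $B\Subset B_0$ and $0<h<h_0$,
$$
\int_BE^W_{\eps_n}\bigl(u_n\circ\Psi(y',\cdot);(0,h)\bigr)\,dy'\le\mu_n\bigl(\Psi(\ol B\times[0,h])\bigr).
$$
Along a subsequence and for a.e.\ $y'$, these slices converge in $L^2(0,h)$ to the slice of $u$, and their values at $0$ converge to $v(\Psi_0(y'))$. Apply Proposition \ref{prop:1D}(ii), fact (b) and Fatou's lemma, and then let $h\to0$. We find
$$
\int_B\sigma(Tu,v)\circ\Psi_0\,dy'\le\tilde\mu(\ol B).
$$
By (c), $\mu^2\le(1+\eta)^{N-1}\mu$ on $\Psi_0(B_0)$.

For every $\eta$ the $\eta$-charts cover $\partial\Omega$. Letting $\eta\to0$ gives $\mu^2\le\mu$ and $\mu^3\le\mu$.
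\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:critical}(ii)]
Fix $\eta\in(0,1)$. We construct functions $u_\eps\in C^2(\ol\Omega)$ that depend on a parameter $\tau=(\tau_1,\tau_2)\in(0,1)^2$. Writing $\langle\cdot\rangle$ for the integral over $\tau$, we shall prove that
\begin{equation}\label{eq:goal}
\limsup_{\eps\to0^+}\Bigl\langle\F_\eps(u_\eps)+\frac1\eta\Bigl(\|u_\eps-u\|^2_{L^2(\Omega)}+\|Tu_\eps-v\|^2_{L^2(\partial\Omega)}\Bigr)\Bigr\rangle\le\F_0(u,v)+C_0\eta .
\end{equation}
Here and below, $C_0$ is independent of $\eta$, $\eps$ and $\tau$, while $C$ may depend on $\eta$ but not on $\eps$ or $\tau$. This suffices: for each $\eps$ choose a $\tau$ at which the integrand does not exceed its mean, and let $\eta=\eta(\eps)$ tend to $0$ slowly enough.

\paragraph{Step 1.} The profiles.

By Lemma \ref{lem:const}, choose smooth profiles $f$, $g$ and $f_{z\xi}$ whose energies are within $\eta$ of $m$, $c$ and $\sigma(z,\xi)$, respectively. Choose $R\ge1$ so that all of them take their limiting values for $|t|\ge R$.

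Let $\Phi(X,Y,t)$ be the function that is affine in $X$, affine in $Y$, and satisfies $\Phi(z,\xi,t)=f_{z\xi}(t)$ for $z\in\{a,b\}$ and $\xi\in\{\alpha,\beta\}$. By uniqueness of this interpolation,
\begin{equation}\label{eq:Phi}
\Phi(X,Y,0)=Y,\qquad\Phi(X,Y,t)=X\quad\text{for }t\ge R,
\end{equation}
for all $X,Y\in\R$.

Let $w$ be the extension of $g$ from Lemma \ref{lem:lifting}(ii). Put $\Lambda:=\eps/\rho$, which tends to $\infty$, and assume that $\Lambda>2R$. Fix $\theta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$, and set
$$
w_\Lambda(s,t):=g(s)+\theta(s/\Lambda)\bigl(w(s,t)-g(s)\bigr).
$$
Then $w_\Lambda(s,t)=g(s)$ if $t=0$ or $|s|\ge\Lambda$. Since $g'(s)=0$ wherever $\theta(s/\Lambda)\ne1$, for $0\le t\le R\Lambda$ we have
\begin{equation}\label{eq:wL}
|w_\Lambda|\le C,\qquad|\nabla w_\Lambda|\le\frac C{1+t},\qquad|D^2w_\Lambda|\le|D^2w|+\frac C{\Lambda(1+t)} .
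\end{equation}

\paragraph{Step 2.} The recovery sequence.

By (d) and (e), choose smooth $\varphi$ and $\psi$ such that
\begin{gather}
\|\varphi-\one_{\{u=b\}}\|_{L^1(\Omega)}+\|\varphi-\one_{\{Tu=b\}}\|_{L^1(\partial\Omega)}+\|\psi-\one_{\{v=\beta\}}\|_{L^1(\partial\Omega)}\le\eta^2,\label{eq:L1}\\
\int_\Omega|\nabla\varphi|\le\Per_\Omega(E_a)+\eta,\qquad\int_{\partial\Omega}|\nabla_{\partial\Omega}\psi|\le\Per_{\partial\Omega}(F_\alpha)+\eta .\notag
\end{gather}
Subtract from $\psi$ the product of $d$ and a smooth uniform approximation of $\nabla\psi\cdot\nabla d$. This does not change $\psi$ on $\partial\Omega$, and it lets us assume that $\psi\in C^2(\ol\Omega)$ and $|\nabla\psi\cdot\nabla d|\le\eta^2$ on $\partial\Omega$. Choose $A,B\in C^\infty(\ol\Omega)$ such that $A-|\nabla\varphi|$ and $B-|\nabla\psi|$ take values in $[\eta,2\eta]$. Then
\begin{equation}\label{eq:AB}
\int_\Omega A\le\Per_\Omega(E_a)+C_0\eta,\qquad\int_{\partial\Omega}B\le\Per_{\partial\Omega}(F_\alpha)+C_0\eta .
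\end{equation}
In place of the signed distances to the two interfaces we use
$$
p:=\frac{\varphi-\tau_1}A,\qquad q:=\frac{\psi-\tau_2}B ,
$$
and we define
\begin{equation}\label{eq:recovery}
u_\eps:=\Phi\Bigl(f\Bigl(\frac p\eps\Bigr),\ w_\Lambda\Bigl(\frac q\rho,\frac d\rho\Bigr),\ \frac d\eps\Bigr).
\end{equation}
Then $|u_\eps|\le C$. By \eqref{eq:Phi}, $u_\eps=f(p/\eps)$ on $\{d\ge R\eps\}$ and $Tu_\eps=g(q/\rho)$.

Let $\varphi_*$ and $\psi_*$ be the truncations of $\varphi$ and $\psi$ to $[0,1]$. At a point $x\in\Omega$, $u_\eps(x)$ tends to $b$ if $\tau_1<\varphi(x)$ and to $a$ if $\tau_1>\varphi(x)$. By dominated convergence and \eqref{eq:L1},
$$
\bigl\langle\|u_\eps-u\|^2_{L^2(\Omega)}\bigr\rangle\to(b-a)^2\|\varphi_*-\one_{\{u=b\}}\|_{L^1(\Omega)}\le C_0\eta^2 .
$$
The same argument applies to $Tu_\eps-v$. It remains to estimate $\langle\F_\eps(u_\eps)\rangle$.

\paragraph{Step 3.} Three elementary observations.

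First, $p$ and $q$ are bounded in $C^2(\ol\Omega)$ uniformly in $\tau$. We have $\nabla p=(\nabla\varphi-p\nabla A)/A$ and $\max|\nabla\varphi|/A<1$, and likewise for $q$. Hence, for small $\eps$ and all $\tau$,
\begin{equation}\label{eq:grad}
\begin{aligned}
&|\nabla p|\le1&&\text{on }\{|p|\le R\eps\},\\
&|\nabla q|\le1,\quad|\nabla q\cdot\nabla d|\le2\eta&&\text{on }\{|q|\le\eps,\ d\le R\eps\}.
\end{aligned}
\end{equation}

Second, for fixed $x$, a Borel function $G\ge0$ and $\delta>0$, a change of variable in $\tau$ gives
\begin{equation}\label{eq:avg}
\bigl\langle G(p(x)/\delta)\bigr\rangle\le\delta A(x)\int_\R G,\qquad\bigl\langle G(q(x)/\delta)\bigr\rangle\le\delta B(x)\int_\R G .
\end{equation}
The layer $\{d<R\eps\}$ has volume at most $C\eps$. Taking $G$ to be an indicator function, we see that
\begin{equation}\label{eq:small}
\Sigma_\eps:=\{d<R\eps\}\cap\bigl(\{|p|\le R\eps\}\cup\{|q|\le\eps\}\bigr)\qquad\text{satisfies}\qquad\bigl\langle|\Sigma_\eps|\bigr\rangle\le C\eps^2 .
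\end{equation}

Third, let $\delta\in\{\eps,\rho\}$ and $k\in C(\ol\Omega)$. If $G_\eps\to G$ in $L^1(0,\infty)$ and $G_\eps(t)=0$ for $t>R\eps/\delta$, then
\begin{equation}\label{eq:layer}
\frac1\delta\int_\Omega k\,G_\eps(d/\delta)\,dx\to\int_{\partial\Omega}k\,d\Haus{N-1}\int_0^\infty G\,dt .
\end{equation}
This follows from the coarea formula, because $\int_{\{d=t\}}k\to\int_{\partial\Omega}k$ as $t\to0^+$.

\paragraph{Step 4.} The interior, $\{d>R\eps\}$.

Let $e_\eps:=\eps^3|D^2u_\eps|^2+\eps^{-1}W(u_\eps)$. For a profile $h$ put $G_\eps^h:=(|h''|+C\eps|h'|)^2+W(h)$. In this region, the chain rule and \eqref{eq:grad} give $e_\eps\le\eps^{-1}G^f_\eps(p/\eps)$. By \eqref{eq:avg}, the mean energy of the region is at most
\begin{equation}\label{eq:U1}
(m+\eta)\int_\Omega A+o(1).
\end{equation}

\paragraph{Step 5.} The wall, $\{d<R\eps,\ |q|>\eps\}$.

Here the second argument of $\Phi$ in \eqref{eq:recovery} is locally constant, equal to $\alpha$ or $\beta$. So $e_\eps\le C/\eps$, and by \eqref{eq:small} the part of the region inside $\Sigma_\eps$ has mean energy $O(\eps)$.

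Near any other point $x$ of the region, $u_\eps=f_{z\xi}(d/\eps)$, where $z=b$ exactly when $\tau_1<\varphi(x)$, and $\xi=\beta$ exactly when $\tau_2<\psi(x)$. There $e_\eps\le\eps^{-1}G_\eps^{f_{z\xi}}(d/\eps)$. Let $\pi_{z\xi}(x)$ be the measure of the set of $\tau$ for which this rule selects $(z,\xi)$. Thus $\pi_{b\beta}=\varphi_*\psi_*$, $\pi_{a\beta}=(1-\varphi_*)\psi_*$, and so on. These functions are continuous. By \eqref{eq:L1}, $\pi_{z\xi}$ is within $\eta^2$ of the indicator of $\{Tu=z\}\cap\{v=\xi\}$ in $L^1(\partial\Omega)$. By \eqref{eq:layer} with $k=\pi_{z\xi}$, the mean energy of the region is at most
\begin{equation}\label{eq:U2}
\sum_{z,\xi}\bigl(\sigma(z,\xi)+\eta\bigr)\Bigl(\Haus{N-1}\bigl(\{Tu=z\}\cap\{v=\xi\}\bigr)+\eta^2\Bigr)+o(1).
\end{equation}

\paragraph{Step 6.} The line, $\{d<R\eps,\ |q|\le\eps\}$, and the boundary potential.

By \eqref{eq:small}, the term $\eps^{-1}W(u_\eps)$ contributes $O(\eps)$ to the mean. To estimate the Hessian, write $(s,t)=(q/\rho,d/\rho)$ and $Y=w_\Lambda(q/\rho,d/\rho)$. Let $J$ be the matrix with rows $\nabla q$ and $\nabla d$. By \eqref{eq:grad}, the eigenvalues of $JJ^T$ are at most $1+2\eta$, so $|J^TMJ|\le(1+2\eta)|M|$ for every $2\times2$ matrix $M$. With \eqref{eq:wL}, this gives
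$$
|\nabla Y|\le\frac C{\rho(1+t)},\qquad|D^2Y|\le\frac{1+2\eta}{\rho^2}\,|D^2w_\Lambda(s,t)|+\frac C{\rho(1+t)} .
$$
The other two arguments of $\Phi$ have gradients $O(\eps^{-1})$ and Hessians $O(\eps^{-2})$. Moreover $\partial_Y^2\Phi=0$, and $|\partial_Y\Phi|\le1+Cd/\eps=1+Ct/\Lambda$ by \eqref{eq:Phi}. Hence
$$
|D^2u_\eps|\le(1+Ct/\Lambda)|D^2Y|+C\eps^{-1}|\nabla Y|+C\eps^{-2}.
$$
Using \eqref{eq:wL}, $\rho=\eps/\Lambda$ and $t<R\Lambda$, we conclude that $\rho^2|D^2u_\eps|\le H_\eps(q/\rho,d/\rho)$, where
$$
H_\eps(s,t):=\Bigl((1+2\eta)\Bigl(1+\frac{Ct}\Lambda\Bigr)|D^2w(s,t)|+\frac C{\Lambda(1+t)}\Bigr)\one_{\{|s|\le\Lambda,\ t<R\Lambda\}} .
$$
The first summand converges to $(1+2\eta)|D^2w|$ in $L^2(\R^2_+)$ by dominated convergence. The second has squared $L^2$ norm at most $C/\Lambda$. Put $G_\eps(t):=\int_\R H_\eps(s,t)^2\,ds$. By \eqref{eq:avg} and \eqref{eq:scales}, the mean of $\eps^3\int|D^2u_\eps|^2$ over the region is at most
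$$
\frac{L_\eps}\rho\int_\Omega B\,G_\eps(d/\rho)\,dx\longrightarrow L(1+2\eta)^2\,[g]^2_{3/2,\R}\int_{\partial\Omega}B,
$$
where the limit follows from \eqref{eq:layer} and Lemma \ref{lem:lifting}(ii). Since $Tu_\eps=g(q/\rho)$, \eqref{eq:avg} also gives
$$
\Bigl\langle\lambda_\eps\int_{\partial\Omega}V(Tu_\eps)\,d\Haus{N-1}\Bigr\rangle\le L_\eps\int_\R V(g)\,dt\int_{\partial\Omega}B .
$$
The contributions of this step therefore add up to at most
\begin{equation}\label{eq:U3}
L(1+2\eta)^2(c+\eta)\int_{\partial\Omega}B+o(1).
\end{equation}

The three regions cover $\Omega$ up to a null set. Adding \eqref{eq:U1}, \eqref{eq:U2} and \eqref{eq:U3} and using \eqref{eq:AB}, we obtain \eqref{eq:goal}. Together with Lemma \ref{lem:const}, this completes the proof of Theorem \ref{thm:critical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Ache and S.-Y.~A. Chang, \emph{Sobolev trace inequalities of order four}, Duke Math. J. \textbf{166} (2017), 2719--2748.

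\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{ABO} G.~Alberti, S.~Baldo and G.~Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. \textbf{54} (2005), 1411--1472.

\bibitem{ABS} G.~Alberti, G.~Bouchitt\'e and P.~Seppecher, \emph{Phase transition with the line-tension effect}, Arch. Rational Mech. Anal. \textbf{144} (1998), 1--46.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BP} A.~Braides and M.~Picerni, \emph{Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case}, arXiv:2612.03845.

\bibitem{Case} J.~S. Case, \emph{Sharp weighted Sobolev trace inequalities and fractional powers of the Laplacian}, J. Funct. Anal. \textbf{279} (2020), 108567.

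\bibitem{DFL} G.~Dal Maso, I.~Fonseca and G.~Leoni, \emph{Asymptotic analysis of second order nonlocal Cahn--Hilliard-type functionals}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2785--2823.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FM} I.~Fonseca and C.~Mantegazza, \emph{Second order singular perturbation models for phase transitions}, SIAM J. Math. Anal. \textbf{31} (2000), 1121--1143.

\bibitem{GS} B.~Galv\~ao-Sousa, \emph{Higher-order phase transitions with line-tension effect}, ESAIM Control Optim. Calc. Var. \textbf{17} (2011), 603--647; arXiv:0911.1726.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Lam} T.~Lam, \emph{Effect of boundary conditions on second-order singularly-perturbed phase transition models on $\R$}, arXiv:2211.17176.

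\bibitem{Modica} L.~Modica, \emph{Gradient theory of phase transitions with boundary contact energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 487--512.

\bibitem{Solci} M.~Solci, \emph{Higher-order non-local gradient theory of phase-transitions}, arXiv:2411.01586.

\end{thebibliography}

\end{document}
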